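\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\SW}{{\cal SW}(3/2,2)}
\newcommand{\cS}{{\cal S}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}

\title{The $N=1$ $\SW$ Algebras and Their Representations
from All Wolf Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the level one coset model of every Wolf space contains the simple
$\SW$ algebra with $c=6-18/(p+1)$, where $p$ is the dual Coxeter number. This
algebra is exactly the commutant of the diagonal $SU(2)$ in the large $N=4$
algebra with levels $1$ and $p-2$. The coset construction can be inverted, and
gives equivalences of representation categories that preserve unitarity. We
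deduce the defining relations and all irreducible representations of the simple
algebra. Every massless unitary representation occurs in every level one Wolf
space model with this central charge, and we determine its multiplicities.
\end{abstract}

\section{Introduction}

Super ${\cal W}$ algebras are the world-sheet symmetries of many string
backgrounds, and coset models are the main source of their unitary
representations. A basic $N=1$ example is $\SW$ \cite{FS,KMN}. It is the
Hamiltonian reduction of $osp(3|2)$ \cite{KMN,RD}, and at $c=12$ it is the
algebra of $Spin(7)$ compactifications \cite{SV}. Its generators are two
commuting stress tensors $A$, $T-A$ and two fermionic currents $G$, $U$ of spins
$3/2$, $5/2$. We study it at
\begin{equation}\label{c}
c=6-\frac{18}{p+1},\qquad p=3,4,\dots,
\end{equation}
by joining two lines of earlier work.

The first concerns $\SW$ itself. Romans \cite{Ro} found it inside the $N=2$
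super $W_3$ algebra, and hence in the $SU(3)_k/U(2)$ models. Gepner and Noyvert
\cite{GN} showed that unitarity allows only (\ref{c}), $c=6+18/p$ and $c=6$, and
used the Kac determinant to list the unitary representations. Robbins and
Simmons \cite{RS} computed characters from that list. Naka \cite{Na} noticed that
(\ref{c}) is the central charge of the level one Wolf space models of \cite{EHY},
and wrote the four currents for $SU(n)$ in Coulomb gas form. Their closure was
inferred by comparison with \cite{GN}. That paper asked for the spectrum and its
geometric meaning, for the relation to the models of Romans and to the
continuous spectrum, and for the extension to other groups.

The second concerns the large $N=4$ algebra \cite{GS}, which a Wolf space model
has when its $SU(2)$ is left ungauged \cite{VP,GPTV}. Its representation theory
was developed in \cite{GPTV,PT} and, rigorously, in \cite{KMP,AKMP}.

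We show that at the central charges (\ref{c}) each of these two algebras
determines the other. The results are as follows.
\begin{itemize}
\item Explicit local currents realize $\SW$ in the level one model of every Wolf
space. At higher level they do so only when the dual Coxeter number is $3$. They
generate the whole commutant of the diagonal $SU(2)$ in the large $N=4$ algebra
(Theorem \ref{T1}).
\item Every representation of the simple algebra with a fixed Kac label $r$
comes from a unique large $N=4$ representation, and one is unitary exactly when
the other is (Theorem \ref{T2}). This classifies the irreducible
representations, unitary or not (Theorem \ref{T3}).
\item All massless unitary representations occur in every level one Wolf space
model with dual Coxeter number $p$, with multiplicities given by the affine Weyl
group (Theorem \ref{T4}). The lowest Ramond states are counted by the Betti
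numbers of the twistor space (Lemma \ref{L3}).
\end{itemize}
The unitary list is due to \cite{GN}; what we add to it is a proof, an $N=4$
origin and the realization by Wolf spaces.

Several ideas have precedents. The equivalence is analogous to the one between
the $N=2$ and $\widehat{sl}_2$ algebras \cite{FST}. Transferring intertwining
operators across a coset is the idea behind mirror extensions \cite{Lin}.
Describing $\SW$ by a level two null vector is taken from \cite{GN}, and counting
ground states by Weyl group elements goes back to \cite{LVW}. Section 2 contains
the construction and the proofs. Section 3 lists what remains open.

\section{Construction of the Algebras and Their Representations}

\subsection{The currents}

Let $\fg$ be a simple Lie algebra with dual Coxeter number $g\ge3$ and highest
root $\theta$, with $(\theta,\theta)=2$. Its Wolf space is given by
\[
\fg=\fk\oplus\fm,\qquad \fk=\fh\oplus sl_2,\qquad \dim\fm=4(g-2),
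\]
where $sl_2$ belongs to $\theta$ and $\fh$ is its centralizer. For $\fg=sl_n$ we
have $\fh=gl_{n-2}$.

Take the integrable level $k$ currents of $\fg$ and free fermions $\psi^\alpha$
with values in $\fm$. In orthonormal bases, write $j^\alpha$ for the currents
along $\fm$ and $J^i$ for those along $sl_2$. Since $\fm$ consists of $2(g-2)$
doublets, the fermion bilinears give $sl_2$ currents $K^i$ of level $g-2$. The
Wolf space model is the coset by the diagonal $\hat\fk$, and $T$ is its stress
tensor, with modes $L_n$. With $T_J,T_K,T_{J+K}$ the Sugawara tensors, put
\begin{equation}\label{cur}
\begin{split}
G&=\frac1{\sqrt{k+g}}\sum_\alpha j^\alpha\psi^\alpha,\qquad
G^i=K^i_0G=-J^i_0G,\qquad A=T_J+T_K-T_{J+K},\\
U&=A_{-1}G-\tfrac23\Delta\,\partial G
=\sum_i\Big(\frac{{:}K^iG^i{:}}{g}-\frac{{:}J^iG^i{:}}{k+2}\Big)
-\tfrac23\Delta\,\partial G .
\end{split}
\end{equation}
Here $\Delta=\frac3{4(k+2)}+\frac3{4g}$ is the weight of $G$ under $A$. We use two
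known facts.

\smallskip\noindent
(F1) $T$ and $G$ commute with $\hat\fk$ and generate the $N=1$ algebra with
$c=6k(g-2)/(k+g)$ \cite{KS}.

\smallskip\noindent
(F2) The fields $J^i$, $K^i$, $G^0=G$, $G^i$ and $T_W=T+T_{J+K}$ commute with
$\hat\fh$ and obey the operator products of the nonlinear large $N=4$ algebra with
levels $k$ and $g-2$ \cite{VP,GPTV}. The $G^\mu$ form a $(2,2)$ multiplet of
primaries for $J,K$, and the singular part of $G^\mu G^\nu$ is built from $T_W$
and the currents. This is the minimal W-algebra of $D(2,1;\alpha)$ \cite{KMP}.

\smallskip
Let $W$ be the vertex superalgebra generated by the fields in (F2). It is
unitary, hence simple, so it depends only on the two levels.

\begin{theorem}\label{T1}
Suppose that $k=1$ or $g=3$, and put $p=k+g-1$. Then $T,A,G,U$ generate the
simple $\SW$ algebra $\cS_p$ of central charge (\ref{c}), and $\cS_p$ is the whole
commutant of $J+K$ in $W$. For all other $(k,g)$ these fields do not obey the
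operator products of $\SW$.
\end{theorem}

In particular, the level one Wolf space models and the models of Romans contain
$\cS_p$ for the same reason: both contain $W$ with levels $\{1,p-2\}$.

Apart from the last assertion of the theorem, we may assume by symmetry that $J$
has level $1$ and $K$ has level $p-2$. Let $\cL_l(s)$ be the integrable level $l$
module whose lowest space has dimension $s$. Let $V_{r,s}$ be the irreducible
Virasoro module with
\[
c_A=1-\frac6{p(p+1)},\qquad h_{r,s}=\frac{(rp-s(p+1))^2-1}{4p(p+1)},
\]
where $1\le r\le p$ and $1\le s\le p-1$. The only coincidences are
$V_{r,s}=V_{p+1-r,p-s}$. All congruences below are modulo $2$. Put
\[
B^r_s=\cL_{p-2}(s)\otimes\cL_1(e),\qquad e\in\{1,2\},\quad e\equiv r+s-1 .
\]
Then $B=B^1_1$ is the algebra generated by $K$ and $J$. Under $J+K$ and $A$,
\cite{GKO} gives
\begin{equation}\label{gko}
B^r_s=\bigoplus_{r'\equiv r}\cL_{p-1}(r')\otimes V_{r',s}.
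\end{equation}
All modules of the vertex algebras $B$ and $V_{1,1}$ are direct sums of the
irreducible ones just named \cite{rat}.

The proof needs two lemmas.

\begin{lemma}\label{L1}
Let $T,G$ generate the $N=1$ algebra of central charge $c$, and let $A$ and $T-A$
be commuting stress tensors, $A$ having central charge $c_A$. Suppose that
\[
A_nG=0\ \ (n>0),\qquad A_0G=\Delta G,\qquad
A_{-1}^2G=\tfrac{2+4\Delta}3A_{-2}G .
\]
Then the operator products of $T,A,G$ and $U=A_{-1}G-\frac23\Delta\partial G$ close
on normal ordered polynomials that depend only on $c,c_A,\Delta$.
\end{lemma}

\begin{proof}
Replace $U$ by $G'=A_{-1}G$. The products among $T,A,G$ are given. The vectors
$A_nG'$ and $L_nG'$, $n\ge-1$, follow from the hypotheses and from
$[L_m,A_n]=[A_m,A_n]$. The only new field is $A_{-1}G'$, a multiple of ${:}AG{:}$.
The odd derivation $Q=G_{-1/2}$ acts by
\[
QT=\tfrac12\partial G,\quad QG=2T,\quad QA=\Delta\partial G-G',\quad
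QG'=2\Delta\partial T-\partial A .
\]
The third formula is skew symmetry, and the fourth follows from $Q^2=\partial$.
Hence
\[
G'(z)F(z')=\Delta\,\partial G(z)F(z')-Q\big(A(z)F(z')\big)+A(z)(QF)(z').
\]
Taking $F=G$ and then $F=G'$ determines the remaining products.
\end{proof}

By \cite[Sections 3 and 4]{GN}, $\SW$ satisfies these hypotheses with
\begin{equation}\label{ca}
c_A=\frac{c(15-c)}{3(c+12)}=1-\frac{(c-6)^2}{3(c+12)},\qquad
\Delta=\frac{15-c}{2(c+12)}.
\end{equation}
At (\ref{c}) these values are $1-6/p(p+1)$ and $h_{1,2}=(p+3)/4p$. Any fields
satisfying the hypotheses with these values therefore generate a quotient of the
universal $\SW$ algebra.

The second lemma is a form of the argument in \cite[Proposition 11.9]{DL}. Let
$D(z_1,\dots,z_n)$ be a formal series of linear maps between two $B$-modules. Call
it \emph{local} if for each current $I$ among the $J^i,K^i$ there is a $d$ with
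\[
\prod_i(y-z_i)^d\,\big(I(y)D-DI(y)\big)=0 .
\]

\begin{lemma}\label{L2}
A local series that vanishes on a set of generators of the $B$-module is zero.
\end{lemma}

\begin{proof}
If $Dv=0$, then $\prod_i(y-z_i)^d\,DI(y)v=0$. The powers of $y$ in $DI(y)v$ are
bounded below. The product multiplies the lowest coefficient by the invertible
monomial $\prod_i(-z_i)^d$, so $DI(y)v=0$. Thus the kernel of $D$ is a
$B$-submodule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By (\ref{gko}), $A$ generates $V_{1,1}$. It commutes with $T-A=T_W-T_J-T_K$. The
vector $G$ is primary for $A$ with weight $\frac14+\frac3{4p}=h_{1,2}$. By unitarity
it generates $V_{1,2}$, in which the level two null vector vanishes. With (F1),
Lemma \ref{L1} shows that $T,A,G,U$ generate a quotient $\cS$ of $\SW$. It is
unitary, hence simple.

Let $B\cS\subset W$ be the $B$-submodule generated by $\cS$. For $u\in\cS$, the
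series $Y(u,z):B\cS\to W/B\cS$ is local and vanishes on $\cS$, so it is zero by
Lemma \ref{L2}. Hence $B\cS$ is stable under the fields of $B$ and $\cS$. These
fields generate $W$, so $B\cS=W$.

All generators of $W$ have integer spin under $J+K$, so
$W=\bigoplus_sB^1_s\otimes M_s$. By (\ref{gko}) the commutant of $J+K$ is
$\bigoplus_sV_{1,s}\otimes M_s$. The $V_{1,s}$ are inequivalent, so
$\cS=\bigoplus_sV_{1,s}\otimes M^0_s$ with $M^0_s\subset M_s$. Then
$W=B\cS=\bigoplus_sB^1_s\otimes M^0_s$ forces $M_s^0=M_s$.

Finally let $k\ge2$ and $l=g-2\ge2$. Then $c\ge4$, and $A$ has central charge
\[
3-\frac6{k+2}-\frac6{l+2}+\frac6{k+l+2}.
\]
This increases in $k$ and $l$, is less than $3$, and equals $1$ at $k=l=2$, where
$c=4$. So $T-A$ has central charge greater than $1$. The value in (\ref{ca}) is at
most $1$, with equality only at $c=6$. Thus none of the stress tensors
$A,T-A,T$ in the span of $T$ and $A$ can be the internal one of $\SW$.
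\end{proof}

\subsection{Inverting the coset construction}

A \emph{representation} is a $\mathbb Z_2$-graded Neveu--Schwarz (NS) or Ramond (R)
module. We require the energy to be diagonalizable, with finite-dimensional
eigenspaces and spectrum in finitely many sets $h+\frac12\mathbb Z_{\ge0}$. In a
unitary representation the two parities are orthogonal.

We say that a representation $N$ of $\cS_p$ has \emph{type} $r$, and that a
representation $X$ of $W$ has \emph{class} $r$, if
\[
N=\bigoplus_sV_{r,s}\otimes N_s,\qquad X=\bigoplus_sB^r_s\otimes X_s,
\]
with $N_s$ and $X_s$ of parity $s-1$. The class depends only on $r$ modulo $2$.
By the fusion rules recalled below, every irreducible representation has a type
or class, possibly after reversing its parity. For $X$ of class $r$, the coset
construction gives the type $r$ representation
\[
X^{(r)}={\rm Hom}_{J+K}\big(\cL_{p-1}(r),X\big)=\bigoplus_sV_{r,s}\otimes X_s .
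\]

\begin{theorem}\label{T2}
(a) At central charge (\ref{c}), the maximal ideal of the universal $\SW$ algebra
is generated by the singular vector $\chi$ of the Virasoro vacuum module of $A$.
Every unitary representation of the universal algebra descends to $\cS_p$.

(b) For each $1\le r\le p$ and in each sector, $X\mapsto X^{(r)}$ is an equivalence
from the class $r$ representations of $W$ to the type $r$ representations of
$\cS_p$. Moreover $X$ is unitary if and only if $X^{(r)}$ is.
\end{theorem}

We use two more known facts.

\smallskip\noindent
(F3) Let $n_{ts}^{s'}\in\{0,1\}$ be the fusion coefficients of $\cL_{p-2}$; they
vanish unless $s'\equiv s+t-1$. Then \cite{rat}
\[
B^1_t\times B^r_s=\sum_{s'}n_{ts}^{s'}B^r_{s'},\qquad
V_{1,t}\times V_{r,s}=\sum_{s'}n_{ts}^{s'}V_{r,s'} .
\]
If $2r=p+1$ then $V_{r,s'}=V_{r,p-s'}$. In that case $p$ is odd, so the parity of
$s'$ removes the ambiguity.

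\smallskip\noindent
(F4) At levels $(1,p-2)$, the maximal ideal of the universal large $N=4$ algebra
is generated by the two affine singular vectors \cite{AKMP}.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\cS'$ be the universal $\SW$ algebra modulo the ideal generated by $\chi$. It
maps onto $\cS_p$. In a unitary representation of the universal algebra, $A$ acts
by a sum of modules $V_{r,s}$ \cite{FQS}, so it is a representation of $\cS'$. The
generators $A,T-A$ lie in copies of $V_{1,1}$, and $G$ in a copy of $V_{1,2}$. By
(F3),
\[
\cS'=\bigoplus_tV_{1,t}\otimes M'_t,\qquad M'_t\ \mbox{of parity}\ t-1 .
\]
Put $W'=\bigoplus_tB^1_t\otimes M'_t$, which contains $\cS'$ by (\ref{gko}). Let $N$
be a type $r$ representation of $\cS'$, and put
$\tilde N=\bigoplus_sB^r_s\otimes N_s$. Its subspace $\cL_{p-1}(r)\otimes N$
generates it over $B$.

\smallskip\noindent
\emph{Step 1: fields on $\tilde N$.}
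Let $\cY\ne0$ be a $B$-intertwining operator $B^1_t\times B^r_s\to B^r_{s'}$. For
$b\in{\bf 1}\otimes V_{1,t}\subset B^1_t$, the field $\cY(b,z)$ commutes with $J+K$.
On the $\cL_{p-1}(r)$ component it therefore has the form
$1\otimes\cY^\flat(b,z)$, where $\cY^\flat$ is a Virasoro intertwining operator
$V_{1,t}\times V_{r,s}\to V_{r,s'}$. A nonzero intertwining operator on irreducible
modules vanishes on no pair of nonzero vectors \cite[Proposition 11.9]{DL}. So
$\cY^\flat\ne0$, and by (F3) it spans the Virasoro intertwining operators of its
kind. Fix one $\cY$ for each triple $(t,s,s')$ with $n_{ts}^{s'}=1$.

Choose bases of $M'_t$ and $N_s$ that diagonalize $L_0-A_0$. Consider a matrix
element of the action of $\cS'$ on $N$ in these bases. It obeys the Jacobi
identity for $A$ and is homogeneous, so it is a power of $z$ times a Virasoro
intertwining operator. Hence there are unique series $\Psi^{s'}_s(m,z)$ of maps
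$N_s\to N_{s'}$ such that
\[
Y_N(b\otimes m,z)=\sum_{s,s'}\cY^\flat(b,z)\otimes\Psi_s^{s'}(m,z),
\qquad b\in V_{1,t},\ m\in M'_t .
\]
For all $b\in B^1_t$ define
\[
\tilde Y(b\otimes m,z)=\sum_{s,s'}\cY(b,z)\otimes\Psi_s^{s'}(m,z).
\]
Each coefficient shifts the energy by a fixed amount, and the energy spaces of
$\tilde N$ are finite-dimensional and bounded below. So this is a well-defined
field. The exponents of $\cY$ and $\cY^\flat$ agree modulo integers, so $\tilde N$
is in the same sector as $N$. Since $\cY$ intertwines $B$, the field
$\tilde Y(u,z)$ is local, and $u\mapsto\tilde Y(u,z)$ commutes with the action of
$B$ by operator products.

For $u\in\cS'$, the field $\tilde Y(u,z)$ commutes with $J+K$ and restricts to
$1\otimes Y_N(u,z)$ on $\cL_{p-1}(r)\otimes N$. For $u,u'\in\cS'$, consider the
difference of the two sides of the Borcherds identity, for a fixed power of
$z-z'$. It is a local series in $z,z'$ that vanishes on this generating subspace.
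By Lemma \ref{L2} it is zero. Thus $\tilde N$ is an $\cS'$-module, and the fields
of $\cS'$ and $B$ on it are mutually local.

\smallskip\noindent
\emph{Step 2: $W'$ is a vertex superalgebra and $\tilde N$ is a $W'$-module.}
First take $N=\cS'$, so that $\tilde N=W'$. The fields of $B$ and $\cS'$ are
mutually local, create their states from the vacuum, and generate $W'$. They are
translation covariant for $T+T_{J+K}=(T-A)+T_J+T_K$. The existence theorem
\cite{Kac} makes $W'$ a vertex superalgebra.

For general $N$, the fields of $B$ and $\cS'$ generate a vertex superalgebra
${\cal F}$ of fields on $\tilde N$, twisted in the R sector \cite{Li}. The map
$\tilde Y:W'\to{\cal F}$ is $B$-linear and is a homomorphism on $\cS'$. For
$u\in\cS'$, the series
\[
\tilde Y\circ Y_{W'}(u,z)-Y_{\cal F}(\tilde Y(u),z)\circ\tilde Y
\]
is local and vanishes on $\cS'$, so it is zero. As $B$ and $\cS'$ generate $W'$,
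the map $\tilde Y$ is a homomorphism.

\smallskip\noindent
\emph{Step 3: $W'=W$.}
The surjection $\cS'\to\cS_p$ is given by maps $\pi_t:M'_t\to M_t$. They define a
$B$-linear surjection $\pi:W'\to W$, which is a homomorphism by Lemma \ref{L2}
again. In $W'$ all large $N=4$ operator products hold by construction, except
possibly $G^\mu G^\nu$. The defects of these lie in $\ker\pi$ and have weight at
most $2$. By (F3) they lie in the components $t=1,3$.

The lowest weight $h_{1,3}=1+2/p$ of $V_{1,3}$ exceeds that of $B^1_3$ by $1$. So a
nonzero defect would give a nonzero even vector of weight at most $3$ in the
kernel of $\cS'\to\cS_p$. The even vectors of such weight are spanned by
${\bf 1},A,T,\partial A,\partial T$. These are independent in $\cS_p$, because $c_A$
and $c-c_A$ are positive. Hence there is no defect.

So $W'$ is a quotient of the universal large $N=4$ algebra in which the currents
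generate $B$. By (F4), $W'=W$. Therefore $\cS'=\cS_p$, which proves (a).

\smallskip\noindent
\emph{Step 4: the equivalence.}
We have shown that $N=\tilde N^{(r)}$ for a representation $\tilde N$ of $W$. An
even $\cS_p$-linear map $X^{(r)}\to X'^{(r)}$ is given by maps $X_s\to X'_s$. So it
extends uniquely to an even $B$-linear map $f:X\to X'$. The local series
$fG(z)-G(z)f$ vanishes on $\cL_{p-1}(r)\otimes X^{(r)}$, hence everywhere. Since $B$
and $G$ generate $W$, the map $f$ is $W$-linear. Thus the functor is an
equivalence.

\smallskip\noindent
\emph{Step 5: unitarity.}
If $X$ is unitary, so is $X^{(r)}$. Conversely, let $X^{(r)}$ be unitary. Its
inner product gives inner products on the $X_s$. These give one on $X$, for which
$B$ acts unitarily and the energy is Hermitian. Put
$G^*(z)=\sum_n(G_{-n})^\dagger z^{-n-3/2}$. Taking adjoints of the commutators of
$G$ with the currents shows that $G^*$ is local and commutes with $J+K$. So $G^*$
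and $G$ both preserve $\cL_{p-1}(r)\otimes X^{(r)}$, and there they agree. By Lemma
\ref{L2}, $G^*=G$. The hermiticity properties of $G^i$ and $T$ follow by taking
commutators and anticommutators.
\end{proof}

\subsection{The spectrum}

Now let $k=1$ and $g=p$. For a level one integrable weight $\Lambda$, decompose
the Ramond sector under the diagonal $\hat\fh$:
\[
{\cal H}_\Lambda=L(\Lambda)\otimes F^{\rm R}(\fm)
=\bigoplus_\lambda L(\lambda)\otimes X_{\Lambda,\lambda}.
\]
Each $X_{\Lambda,\lambda}$ is a unitary representation of $W$, and the sectors of
the Wolf space model are the spaces $X_{\Lambda,\lambda}^{(r)}$. We write
$\Lambda=0$ for the vacuum weight.

Call a multiplet of $(K_0,J_0)$ with dimensions $s$ and $e$ an $s\times e$
multiplet. Let $Z_s$ be the irreducible R representation of $W$ whose lowest
space is an $s\times1$ multiplet killed by all $G_0^\mu$. Since $G_0^2=L_0-c/24$,
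its energy must be
\begin{equation}\label{ER}
\frac c{24}+\frac{s^2-1}{4(p+1)}=\frac{s^2+p-3}{4(p+1)}.
\end{equation}
Let ${\rm Tw}$ be the twistor space of the Wolf space, that is, the orbit of the
highest root line in $\mathbb P(\fg)$. Let $\rho$ be the Weyl vector.

\begin{lemma}\label{L3}
Under $\hat\fh$ and $W$, the lowest level of ${\cal H}_0$ generates one summand
$L(\lambda_\beta)\otimes Z_{\langle\rho,\beta^\vee\rangle}$ for each positive long
root $\beta$. For every $1\le s\le p-1$, the number of summands containing $Z_s$
is the Betti number $b_{2(p-1-s)}({\rm Tw})$, and it is positive.
\end{lemma}

\begin{proof}
The lowest level is ${\bf 1}\otimes S$, where $S$ is the spinor module of $\fm$. It
is killed by $J_n$ and $G_n^\mu$ for $n\ge0$, because each term of $G^\mu_n$
contains some $j_m$ with $m\ge0$ or some $\psi_m$ with $m>0$. By \cite{Pa}, $S$ is
the sum of the $\fk$-modules with highest weights $w\rho-\rho_\fk$, where $w$ runs
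over the Weyl group elements with $w\rho$ dominant for $\fk$. The stabilizer of
$\theta$ is the Weyl group of $\fh$, so these $w$ correspond bijectively to the
positive long roots $\beta=w^{-1}\theta$. The $K_0$-multiplet of $w$ has dimension
$\langle w\rho,\theta^\vee\rangle=\langle\rho,\beta^\vee\rangle$. By unitarity each
multiplet generates an irreducible representation.

The Schubert cells of ${\rm Tw}$ are indexed by the long roots $\beta$. The
complex dimension of a cell is the least number of simple reflections that take
$\theta$ to $\beta$. Except for $\alpha_i\leftrightarrow-\alpha_i$, a simple
reflection preserves the sign of $\beta$ and changes
$\langle\rho,\beta^\vee\rangle$ by at most $1$. For a positive long root
$\beta\ne\theta$, some simple reflection raises this number. Since
$\langle\rho,\theta^\vee\rangle=p-1$, the cell of $\beta>0$ has dimension
$p-1-\langle\rho,\beta^\vee\rangle$. The cells of negative roots have dimension at
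least $p-1$. Climbing from a long simple root to $\theta$ shows that every value
$1,\dots,p-1$ occurs.
\end{proof}

We quote the NS representation theory of $W$ in our notation. Put
\[
\eta_s=\frac{(s-1)(s+3)}{4(p+1)} .
\]

\noindent
(F5) An irreducible NS representation of $W$ is determined by its lowest
multiplet $s\times e$ and its energy $h$. The complete list is \cite{AKMP}
\begin{equation}\label{list}
\begin{array}{lll}
X(s,h):& e=1,& 1\le s\le p-2,\ h\in\mathbb C,\quad\mbox{or}\quad
s=p-1,\ h=\eta_{p-1};\\[2pt]
X'(s):& e=2,& 1\le s\le p-1,\ h=(s^2+2p-2)/4(p+1).
\end{array}
\end{equation}
For $s\le p-2$, the representation $X(s,h)$ is unitary if and only if
$h\ge\eta_s$ \cite{KMP}.

\smallskip
Let $K^z$ be the Cartan current with charges $\pm1/2$ on a doublet. The spectral
flow $\sigma_K$ shifts the modes of the generators of charge $m$ by $m$. It sends
$K^z_0$ to $K^z_0+(p-2)/2$, and adds $K^z_0+(p-2)/4$ to the energy. Define $\sigma_J$
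likewise with level $1$. Both flows exchange NS and R, preserve unitarity, and are
involutions on isomorphism classes, up to parity.

Apply $\sigma_K$ to the vector of charge $-(s-1)/2$ in the lowest space of $Z_s$,
and $\sigma_J$ to the vector of charge $(s-1)/2$. All $G^\mu_n$ with $n\ge0$ kill
these vectors, so both become NS highest weight vectors. Using (\ref{ER}) we find
\begin{equation}\label{flow}
\sigma_KZ_s=X(p-s,\eta_{p-s}),\qquad \sigma_JZ_s=X'(s).
\end{equation}
By Lemma \ref{L3} all of these are unitary. We call them, their flows $Z_s$ and
$\sigma_J\sigma_KZ_s$, and their cosets \emph{massless}. The other irreducible
unitary representations are \emph{massive}.

The flow $\sigma=\sigma_J\sigma_K$ is that of $J+K$. It leaves the fields of $\cS_p$
unchanged and takes $\cL_{p-1}(r)$ to $\cL_{p-1}(p+1-r)$. So, up to parity,
\begin{equation}\label{id}
(\sigma X)^{(p+1-r)}\cong X^{(r)} .
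\end{equation}

\begin{theorem}\label{T3}
Up to parity reversal, the irreducible representations of $\cS_p$ are
\[
X(s,h)^{(r)}\quad({\rm NS},\ r\equiv s),\qquad
\big(\sigma_KX(s,h)\big)^{(r)}\quad({\rm R},\ r\equiv p-s),
\]
with $(s,h)$ as in (\ref{list}) and $1\le r\le p$. The only coincidences are those
of (\ref{id}). These representations are unitary exactly when $h\ge\eta_s$. Each
sector has $p(p-1)/2$ massless ones.
\end{theorem}

\begin{proof}
By Theorem \ref{T2}, every irreducible representation is $X^{(r)}$ for an
irreducible $X$, and every such $X^{(r)}$ is irreducible. Its Virasoro content
fixes $r$ up to $r\mapsto p+1-r$. Its type $r$ structure then fixes $X$, except
that for $2r=p+1$ the parity can be reversed. That reversal exchanges $s$ with
$p-s$ and replaces $X$ by $\sigma X$. So (\ref{id}) gives all coincidences.

By (\ref{flow}), $X'(s)=\sigma X(p-s,\eta_{p-s})$. The $X'(s)$ therefore give
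nothing new, and the $X(s,\eta_s)^{(r)}$ are pairwise distinct. There are
$p(p-1)/2$ pairs $(r,s)$ with $r\equiv s$. Unitarity follows from (F5),
(\ref{flow}) and Theorem \ref{T2}. The R sector follows by applying $\sigma_K$.
\end{proof}

As a check, take $p=3$. The massless NS representations are $X(1,0)^{(1)}$,
$X(1,0)^{(3)}$ and $X(2,\frac5{16})^{(2)}$. Their weights $(A_0,L_0-A_0)$ are
$(0,0)$, $(\frac12,0)$ and $(\frac1{16},\frac1{16})$, as in \cite{GN,Na}.

The continuous spectrum comes from the massive $N=4$ representations. For
$h>\eta_s$, the character of $X(s,h)$ is that of $\cL_{p-3}(s)$, four free fermions
and one boson \cite{PT,KMP}. Using (\ref{gko}) twice gives
\[
{\rm tr}_{X(s,h)^{(r)}}\,q^{L_0}
=\frac{q^{\,h-(s^2-1)/4(p-1)}}{\prod_{m\ge1}(1-q^m)}
\sum_{n=1}^{p-1}\chi^{(p)}_{r,n}(q)\,\chi^{(p-1)}_{n,s}(q).
\]
Here $\chi^{(p)}_{r,n}$ is the character of $V_{r,n}$, without the factor
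$q^{-c_A/24}$. This recovers the bilinear form of the characters found in
\cite{RS}. The lowest term has $n=(r+s)/2$.

We now locate the massless representations in the Wolf space models. Let
$\Omega$ be the set of affine Weyl group elements $w$ for which $w\hat\rho$ is
dominant for $\hat\fk$. For $w\in\Omega$, let $\lambda_w$ be the $\hat\fh$ part of
$w(\Lambda+\hat\rho)-\hat\rho_\fk$, and put
\[
s_w=\langle w\hat\rho,\theta^\vee\rangle,\qquad
e_w=1+\langle w\Lambda,\theta^\vee\rangle,\qquad
X_w=\begin{cases}Z_{s_w}&e_w=1,\\ \sigma Z_{p-s_w}&e_w=2.\end{cases}
\]

\begin{theorem}\label{T4}
Let $\fg$ be any simple Lie algebra with dual Coxeter number $p\ge3$.

(a) Every massless representation of $\cS_p$, NS or R, occurs in the level one
Wolf space model of $\fg$, already in the sectors with $\Lambda=0$.

(b) For all $\Lambda$ and $\lambda$,
\[
X_{\Lambda,\lambda}=\bigoplus_{w\in\Omega,\ \lambda_w=\lambda}X_w\ \oplus\
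(\mbox{massive representations}).
\]
The massless part of the R sector $(\Lambda,\lambda,r)$ is therefore the sum of
the $X_w^{(r)}$ with $\lambda_w=\lambda$ and $X_w$ of class $r$. The NS sectors are
obtained by replacing $X_w$ with $\sigma_KX_w$.
\end{theorem}

\begin{proof}
The flow $\sigma_K$ acts only on the fermions. It takes their R Fock space to the
NS one and commutes with $\hat\fh$. This reduces both parts to the R sector. Part
(a) then follows from Lemma \ref{L3}, because the massless R representations of
$\cS_p$ are the $Z_s^{(r)}$.

For (b), we first find the irreducible unitary R representations of $\cS_p$ in
which $G_0$ has a kernel. Since $G_0^2=L_0-c/24$, that kernel is the lowest
space. The mode $U_0$, a combination of $G_0$ and $[A_0,G_0]$, also vanishes there.
So the lowest space is one-dimensional, and its $A_0$ eigenvalue $h_{r,s}$
determines the representation. Positivity of $L_0-A_0$ gives $h_{r,s}\le c/24$,
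that is,
\[
|rp-s(p+1)|\le p-1 .
\]
Hence $r=s$ or $r=s+1$. As $h_{s+1,s}=h_{p-s,p-s}$, the only such representations
are the $Z_s^{(s)}$.

Now use Theorem \ref{T3}. The operator $G_0$ has no kernel on a massive
representation of $W$. Its kernel on $Z_s$ is one copy of $\cL_{p-1}(s)$, lying in
$\cL_{p-2}(s)\otimes\cL_1(1)$. Its kernel on $\sigma Z_s$ is one copy of
$\cL_{p-1}(p+1-s)$, lying in $\cL_{p-2}(p-s)\otimes\cL_1(2)$.

On ${\cal H}_\Lambda$, the operator $G_0$ is the affine Dirac operator of
$(\fg,\fk)$. By \cite{La}, its kernel is the sum over $w\in\Omega$ of the
irreducible $\hat\fk$-modules with highest weights $w(\Lambda+\hat\rho)-\hat\rho_\fk$.
The highest weight vector is $v_{w\Lambda}\otimes u_w$. Here $v_{w\Lambda}$ is the
extremal vector of weight $w\Lambda$, and $u_w\in F^{\rm R}(\fm)$ has weight
$w\hat\rho-\hat\rho_\fk$. Each factor is itself a $\hat\fk$ highest weight vector.
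So this vector lies in a copy of $\cL_{p-2}(s_w)\otimes\cL_1(e_w)$. Comparing the
two descriptions of $\ker G_0$ proves (b).
\end{proof}

\section{Conclusion and Outlook}

At $c=6-18/(p+1)$, the simple $\SW$ algebra is the large $N=4$ algebra of levels
$(1,p-2)$ with its diagonal $SU(2)$ gauged, and the gauging can be undone on every
representation. This realizes the algebra with all Wolf spaces and explains why
the models of \cite{Ro} and \cite{Na} share it. It also identifies the continuous
spectrum with the massive $N=4$ representations, and determines the massless
spectrum of every level one model.

The following questions are not settled here.

\medskip\noindent
(1) The series $c=6+18/p$ corresponds formally to the negative level $-p-3$ for
$K$. Our proofs use integrability and do not apply there.

\medskip\noindent
(2) The massive multiplicities in a Wolf space model are fixed by subtracting the
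massless part from the branching functions. We have no closed formula for them.

\medskip\noindent
(3) When both levels exceed $1$, the commutant of $J+K$ is a different $N=1$
algebra. It would be useful to know its minimal generators, and whether Theorem
\ref{T2} has an analogue for it.

\medskip\noindent
(4) We have not treated the topological twist of \cite{EHY,Na}. Formula
(\ref{cur}) expresses $U$ through the three additional supercurrents, which may
help to clarify its role there.

\end{document}
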